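\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vare}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\newcommand{\head}[1]{\vspace{0.1 in}\noindent\textbf{#1}}

\begin{document}

\title{Optimal Deterministic Construction of Order-$k$ Voronoi Diagrams in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order-$k$ Voronoi diagram divides the plane according to the $k$ nearest
of $n$ given points. For $k\le n/2$, at SODA'24, Chan, Cheng, and Zheng
constructed it in optimal $O(n\log n+nk)$ expected time, using random sampling
and precomputed decision trees. The best deterministic bound has remained
$O(n\log n+nk\log k)$, due to Chan and Tsakalidis (SoCG'15). We close this gap
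with a deterministic algorithm that runs in $O(n\log n+nk)$ worst-case time and
needs no decision trees. It covers a level in an arrangement of planes by a
hierarchy of convex polytopes whose conflict lists shrink polynomially from
stage to stage, a scheme recently used by Nekrich and Rahul to build shallow
cuttings in the I/O-model.

The same deterministic bound follows for finding the smallest disk that encloses
$k$ of the points, and for finding the $k$ points of minimum variance.
\end{abstract}

\section{Introduction}

{\em Higher-order Voronoi diagrams} were introduced by Shamos and Hoey~\cite{sh75}
in 1975, and constructing them is one of the oldest problems in computational
geometry. This paper gives the first optimal {\em deterministic} algorithm for the
problem. It also yields faster deterministic algorithms for the {\em smallest
$k$-enclosing disk} and the {\em minimum-variance $k$-subset}.

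\head{Order-$k$ Voronoi diagrams.}
Let $S$ be a set of $n$ points in the plane, called {\em sites}, and let
$1\le k<n$. The {\em order-$k$ Voronoi diagram} of $S$ is the planar subdivision in
which two points share a region if they have the same set of $k$ nearest sites.
Its size is $\Theta(k(n-k))$, and constructing it takes $\Omega(n\log n+k(n-k))$
time in comparison-based models; see~\cite{l82,ccz24}.

\head{Model of computation.}
We use the real RAM, with unit-cost $+,-,\times,\div$ and comparisons. As is
customary for this problem, the sites are in general position: no three are
collinear and no four are cocircular.

\head{Earlier algorithms.}
The main steps towards the lower bound are as follows, for $k\le n/2$. A fuller
history appears in~\cite{ccz24}.
\begin{enumerate}
\item Lee~\cite{l82} gave the first algorithm, with running time $O(nk^2\log n)$.
At SoCG'85, Chazelle and Edelsbrunner~\cite{ce87} obtained $O(n^2+nk\log^2n)$. At
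STOC'87, Aggarwal, Guibas, Saxe, and Shor~\cite{agss89} obtained $O(n\log n+nk^2)$.
\item At SoCG'94, Agarwal, de Berg, Matou\v{s}ek, and Schwarzkopf~\cite{abms98}
gave a randomized algorithm with expected time $O(n\log^3n+nk\log n)$. At FOCS'98,
Chan~\cite{c00} improved this to $O(n\log n+nk\log k)$, and at SoCG'99,
Ramos~\cite{r99} improved it to $O(n\log n+nk2^{O(\log^*k)})$.
\item At SoCG'15, Chan and Tsakalidis~\cite{ct16} constructed shallow cuttings
deterministically in optimal time. This gave a deterministic bound of
$O(n\log n+nk\log k)$.
\item At SODA'24, Chan, Cheng, and Zheng~\cite{ccz24} reached the optimal
$O(n\log n+nk)$ bound in expectation.
\end{enumerate}

\head{Lack of an optimal deterministic algorithm.}
To our knowledge, the bound of Chan and Tsakalidis is still the best deterministic
one. It is a factor $\Theta(\log n)$ away from optimal when $k=n^{\Omega(1)}$. Both
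of the faster algorithms~\cite{r99,ccz24} use random sampling to cover a level in an
arrangement of planes by an optimal number of cells. The standard deterministic
constructions produce too many cells (Section~\ref{sec:prior}).

\subsection{Our results}
Our main result matches the lower bound for every $k$.

\begin{theorem}\label{thm:main}
For every $1\le k<n$, the order-$k$ Voronoi diagram of $n$ sites in general position
can be constructed deterministically in $O(n\log n+k(n-k))$ time.
\end{theorem}

We give two applications. For both, the best deterministic bound that we know of is
$O(n\log n+nk\log k)$~\cite{ee94,aiks91,ct16}. With randomization, the first can be
solved in $O(nk)$ expected time~\cite{hm05}, and the second in $O(n\log n+nk)$
expected time~\cite{ccz24}.

\begin{theorem}\label{thm:disk}
\textbf{(Application-1)} A smallest disk containing at least $k$ of $n$ sites in
general position can be found deterministically in $O(n\log n+nk)$ time.
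\end{theorem}

\begin{theorem}\label{thm:var}
\textbf{(Application-2)} Among $n$ sites in general position, $k$ sites that
minimize the sum of squared distances to their centroid can be found
deterministically in $O(n\log n+nk)$ time.
\end{theorem}

The main algorithm uses two supporting procedures. One selects the planes with which
a cell is cut (Lemma~\ref{lem:cut}). The other covers a convex polytope by small
convex polytopes while creating very little overlap and very little new boundary.
Throughout, a {\em polytope} is a bounded convex polytope in 3-D with non-empty
interior, and its extreme points are called {\em corners}.

\begin{theorem}\label{thm:split}
\textbf{(Splitting a polytope)} Let $P$ be a polytope with $v$ corners, and let $t$
be at least a suitable constant. In $v^{O(1)}$ time we can find polytopes
$P_1,P_2,\ldots$ with union $P$, with at most $t$ corners each and $O(v)$ corners in
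total. Moreover, there are closed sets $K_a\subseteq P_a$, called {\em cores}, such
that:
\begin{itemize}
\item each core is a union of simplices of dimension at most three, and the number
of simplices, summed over all cores, is $O(v/\sqrt t)$;
\item the sets $P_a\setminus K_a$ are pairwise disjoint, and $P_a$ coincides with
$P$ in a neighborhood of every point of $P_a\setminus K_a$.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} collects definitions and known results, and
Section~\ref{sec:prior} reviews the constructions on which we build.
Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. The applications are in
Sections~\ref{sec:disk} and~\ref{sec:var}, the supporting procedures are in
Section~\ref{sec:support}, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Levels.}
Let $H$ be a set of $n$ non-vertical planes such that any three meet in exactly one
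point and no four have a common point. We assume that $H$ is in {\em convex
position}: all planes contribute a facet to the lower envelope, or all contribute a
facet to the upper envelope. Subsets of $H$ inherit these properties.

A {\em vertex} is the common point of three planes of $H$, and a {\em line} is the
intersection of two. The vertices cut each line into closed segments and rays, called
{\em edges}. The {\em level} $\ell(q)$ of a point $q$ is the number of planes
strictly below it. The level of an edge is that of its relative interior. Let $G_k$
be the graph formed by the edges of level $k$. Their endpoints have level $k-1$ or
$k$. Conversely, each vertex of level $k-1$ or $k$ is an endpoint of exactly three
edges of $G_k$, one on each of its lines. The {\em $k$-level} is the surface formed
by the $(k+1)$-st lowest plane over each point of the $xy$-plane. Its edges are those
of $G_{k-1}\cup G_k$.

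Map each site $(a,b)$ to the plane $z=a^2+b^2-2ax-2by$. The resulting set $H$
satisfies our assumptions, and the order-$k$ Voronoi diagram is the projection of
$G_{k-1}$.

\begin{lemma}[\cite{l82,cs89,d98}]\label{lem:size}
The arrangement of any $m$ planes of $H$ has $O(m^2)$ vertices of each level. The
graph $G_k$ has $O(n^{4/3})$ unbounded edges.
\end{lemma}

The second statement is Dey's bound. Indeed, an unbounded edge of $G_k$ corresponds
to two gradients of planes whose connecting line has exactly $k$ gradients on one
side. The next lemma is Chan's reduction~\cite{c00}, run with the deterministic
shallow cuttings of~\cite{ct16}; see also~\cite[Lemma~2.1]{ccz24}.

\begin{lemma}[\cite{c00,ct16}]\label{lem:reduce}
Suppose that any one level of $m$ planes in convex position can be constructed
deterministically in $O(m^2)$ time. Then, for $k\ge1$, the $k$-level of $n$ planes in
convex position can be constructed deterministically in $O(n\log n+nk)$ time.
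\end{lemma}

\head{Conflict lists and width.}
Let $Q$ be a polytope or a simplex, and let $|Q|$ be its number of corners. The
{\em conflict list} $H_Q$ is the set of planes that meet $Q$. With the list we store
the number of planes lying strictly below all of $Q$, so a scan of $H_Q$ gives the
level of any point of $Q$. The {\em width} of $Q$ is the largest number of planes
that meet a single closed segment in $Q$. If $Q$ has width at most $b$, then the
levels of any two of its points differ by at most $b$. Also $|H_Q|\le|Q|\,b$, since a
plane that meets $Q$ meets a segment from a fixed corner to some corner.

\begin{lemma}\label{lem:simplex}
A simplex of width at most $b$ meets $O(b^2)$ lines, contains $O(b^2)$ vertices of
each level, and meets $O(b^2)$ edges of $G_k$.
\end{lemma}
\begin{proof}
The conflict list has $O(b)$ planes, which gives the first claim. Inside the simplex,
the levels with respect to $H$ and to the conflict list differ by a fixed number, so
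Lemma~\ref{lem:size} gives the second. An edge that meets the simplex either has an
endpoint in it, or is the only edge of its line that meets it. This gives the third.
\end{proof}

\head{Approximations and divisions.}
A plane {\em separates} two points if they lie strictly on opposite sides of it. A
{\em range} of a set $H'\subseteq H$ is the set of planes of $H'$ that separate two
given points. In particular, the planes strictly below a point form a range, and so
does any single plane. A set $A\subseteq H'$ is an {\em $\vare$-approximation} if
$\bigl|\,|\sigma\cap A|/|A|-|\sigma|/|H'|\,\bigr|\le\vare$ for every range $\sigma$.

\begin{lemma}[\cite{m95,cm96}]\label{lem:approx}
An $\vare$-approximation of $H'$ of size $O(\vare^{-2}\log(1/\vare))$ can be computed
deterministically in $|H'|\,(1/\vare)^{O(1)}$ time.
\end{lemma}

\begin{lemma}[\cite{f87}]\label{lem:division}
Let $t$ be at least a suitable constant. The edges of a planar graph with $v>t$ nodes
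can be partitioned, in deterministic polynomial time, into $O(v/t)$ regions such that
each region has at most $t$ nodes and shares $O(\sqrt t)$ of them with other regions.
\end{lemma}

\section{Overview of previous construction algorithms}\label{sec:prior}
By Lemma~\ref{lem:reduce}, the goal is to construct one level in $O(n^2)$ time. This
section explains the obstacles and the origin of our tools. It is not used in the
proofs.

\subsection{The constructions of Ramos and of Chan, Cheng, and Zheng}
Ramos~\cite{r99} adapts the randomized incremental algorithm of~\cite{abms98} to
cover the level by $O(n^2/\log^2n)$ simplices, each meeting $O(\log n)$ planes. He
then recurses, so that
\[
T_1(n)=\underbrace{O(n^2)}_{\text{randomized}}+
\underbrace{O(n^2/\log^2n)\cdot T_1(O(\log n))}_{\text{loses a constant factor}} .
\]
Chan, Cheng, and Zheng~\cite{ccz24} stop after a constant number of rounds. They solve
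the remaining tiny instances with a precomputed decision tree that guesses and
verifies the answers. The covering step remains randomized.

\subsection{Chazelle's hierarchical cuttings}
Chazelle~\cite{ch93} repeatedly cuts each simplex with a few of its planes and
triangulates the result. Each stage shrinks the conflict lists by a constant factor
$\rho$. Suppose that we keep only the simplices near the level, and let $N_i$ be their
number when the lists have size $b_i$. Chazelle's analysis then gives
\[
N_{i+1}\le\underbrace{O_\rho(n^2/b_i^2)}_{\text{interiors of the simplices}}+
\underbrace{O(\rho^2\log^2\rho)\cdot N_i}_{\text{boundaries: the bottleneck}} .
\]
Hierarchical cuttings give an $O(n^{5/2})$ bound for arbitrary planes~\cite{ccz24}.
For an $O(n^2)$ bound, however, $N_i$ may grow by only a factor $\rho^2$ per stage,
and the second term is too large. That term comes from lines crossing the boundaries
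of the simplices near the level, and every triangulation creates new crossings.

\subsection{Nekrich and Rahul's construction (NR-construction)}
Nekrich and Rahul~\cite{nr26} construct shallow cuttings for 3-D dominance ranges in
the I/O-model. They use a hierarchy in which the sizes of the conflict lists fall
{\em polynomially} from one stage to the next. Each new cell is found through
expensive queries to the conflict list of its parent. This is affordable because the
parent's list is only polynomially longer than the child's, and because the number of
cells in each stage obeys a bound that does not deteriorate along the hierarchy.

We adopt this scheme. In their setting the bound on the number of cells comes from a
plane sweep that is specific to dominance ranges, so we need a different argument.
The schedule helps here too: it lets us choose the cuts with polynomially small error,
and such errors have a bounded sum over all stages.

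\subsection{Other constructions}
Keeping the convex cells of a sample arrangement that lie near the level goes back
to~\cite{abms98}. Counting vertices through approximations is due to
Chazelle~\cite{ch93} (see also~\cite{bcm99}), and conditional expectations were
applied to geometric sampling by Chazelle and Friedman~\cite{cf90}. Planar separators
were combined with convex hulls, in order to simplify shallow cuttings and levels, by
Chan and Tsakalidis~\cite{ct16} and by Har-Peled, Kaplan, and Sharir~\cite{hks16}.
Theorem~\ref{thm:split} is in the same spirit.

\section{Our algorithm for constructing order-$k$ Voronoi diagrams}\label{sec:algo}
Fix $k$. We show how to construct $G_k$ in $O(n^2)$ time. Two ideas are added to the
scheme of the NR-construction. First, we cut cells with input planes and do {\em not}
triangulate the result. A line then crosses a new boundary only at a vertex, and few
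of these vertices are close enough to level $k$ to matter in the next stage. Second,
we keep the cells small with Theorem~\ref{thm:split}, which creates only a
polynomially small fraction of other boundary. We present the algorithm in six pieces.

\subsection{1st piece: Hierarchy of covers}
Let $D\ge45$ be an integer constant, to be fixed in Lemma~\ref{lem:time}, and let $T$
be a constant that is sufficiently large in terms of $D$. Define
\[
b_0=n,\qquad t_i=\lfloor b_i^{1/D}\rfloor,\qquad b_{i+1}=b_i/t_i^4 .
\]
Let $f$ be the first index with $t_f<T$. If $f=0$, then $n=O(1)$, so assume $f\ge1$.
For $i<f$ we have $t_i^{1-4/D}-1\le t_{i+1}\le2t_i^{1-4/D}$. Hence $f=O(\log\log n)$
and
\begin{equation}\label{eq:schedule}
\sqrt{t_i}\le t_{i+1}\le2^{-20}t_i,\qquad b_{i+1}\ge t_i^{41},\qquad
b_{i+1}/t_i^4\le b_{i+2}\le b_{i+1}/t_i^2 .
\end{equation}

We build a tree of polytopes, called {\em cells}. Let $\cC_i$ be the collection of
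cells at depth $i$, for $0\le i\le f$. Cells may overlap. We maintain two invariants.
\begin{enumerate}
\item[(I1)] Each cell of $\cC_i$ has at most $t_i$ corners and width at most $b_i$.
\item[(I2)] For $i<f$, the children of $Q\in\cC_i$ are contained in $Q$, and they cover
all points of $Q$ of level $k-1$ or $k$.
\end{enumerate}

The root is a cube that has all vertices in its interior. To find it, compute in
$O(n^2)$ time the minimum area $\alpha>0$ of a triangle spanned by the gradients of
three planes~\cite{eos86}. Let $\Gamma\ge1$ bound the absolute values of the
coefficients of the planes. By Cramer's rule, every coordinate of a vertex is at most
$3\Gamma^3/\alpha$ in absolute value.

\subsection{2nd piece: Cutting a cell with input planes}
Define the {\em band} $B(j)=\{q:|\ell(q)-k|\le j\}$. A line that meets the interior of
a polytope $Q$ crosses $\partial Q$ at two points. The line together with one of these
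points is an {\em exit} of $Q$. Let
\begin{align*}
X_Q(j)&=\text{the number of vertices in }\inter Q\cap B(j),\\
Y_Q(j)&=\text{the number of exits of $Q$ whose point lies in }B(j).
\end{align*}
For $R\subseteq H_Q$, the {\em parts} of $Q$ are the closures of the components of
$\inter Q\setminus\bigcup R$. They are polytopes and they cover $Q$. A point lies on at
most three planes, and hence in at most eight parts. The following lemma is proved in
Section~\ref{sec:support}.

\begin{lemma}\label{lem:cut}
Let $t$ be a sufficiently large integer, let $\beta\ge t^{41}$, and let
$\beta/t^4\le\gamma\le\beta$. Put $\lambda=c\lceil\log t\rceil$, for a suitable absolute
constant $c$, and $p=\lambda/\beta$. Suppose that we are given a polytope $Q$ with
$|Q|\le t$ and its conflict list, where $|H_Q|\le t^5\beta$. Then in $\beta\,t^{O(1)}$
deterministic time we can find $R\subseteq H_Q$ of size $O(\lambda t^5)$ such that:
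\begin{enumerate}
\item[(a)] every part has width at most $\beta-1$;
\item[(b)] the number of corners in $B(\beta)$, summed over all parts, is
$O\bigl(p^3X_Q(3\beta)+p^2Y_Q(3\beta)+\lambda t^5|Q|\bigr)$;
\item[(c)] the number of vertices in $\inter Q\cap B(3\gamma)$ that lie on a plane of $R$
is $O\bigl(pX_Q(5\gamma)+\beta^2\bigr)$.
\end{enumerate}
\end{lemma}

For $i<f$, we apply the lemma to each $Q\in\cC_i$ with $t=t_i$, $\beta=b_{i+1}$ and
$\gamma=b_{i+2}$. Its hypotheses follow from (I1) and~\eqref{eq:schedule}, since
$|H_Q|\le t_ib_i=t^5\beta$. We {\em keep} a part if all its corners lie in $B(\beta)$,
and we discard it otherwise. By (a), every part that contains a point of level $k-1$ or
$k$ is kept.

\subsection{3rd piece: Splitting the parts}
A part may have too many corners. We therefore apply Theorem~\ref{thm:split}, with
parameter $t_{i+1}$, to each kept part of $Q$. The resulting polytopes are the children
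of $Q$. Each lies in a part, so its width is at most $b_{i+1}$, and together they cover
the kept parts. Thus (I1) and (I2) hold.

As in the NR-construction, all the information about a child is obtained from its
parent. We scan the whole of $H_Q$ once for each corner whose level is needed, and once
for the conflict list of each child. There are $t_i^{O(1)}$ corners and children.
Processing $Q$ therefore takes $O(b_it_i^{c_1})$ time, where $c_1$ is an absolute
constant that does not depend on $D$.

\subsection{4th piece: Bounding the number of cells}
We track the size of the cover, its overlap, and its exits near level $k$:
\begin{align*}
U_i&=\sum_{Q\in\cC_i}|Q|,\qquad\qquad Y_i=\sum_{Q\in\cC_i}Y_Q(3b_{i+1}),\\
M_i&=\max_{l}\sum_{Q\in\cC_i}(\text{number of vertices of level $l$ in }\inter Q).
\end{align*}
Note that $\sum_{Q\in\cC_i}X_Q(j)\le(2j+1)M_i$. Define the potential
\[
\Phi_i=M_i+Y_i+U_ib_i^2/t_i .
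\]
The next lemma is the heart of the analysis. Its point is that $M_i$ and $Y_i$ pass to
the next stage with coefficient exactly one.

\begin{lemma}\label{lem:potential}
For all $i\le f$ we have $\Phi_i=O(n^2)$. In particular, $U_i=O(n^2t_i/b_i^2)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:size}, $\Phi_0=O(n^2)$. Fix $i<f$, let $t,\beta,\gamma,\lambda,p$ be
the parameters used on $\cC_i$, and put $\Delta_i=t^{-1/5}\Phi_i$. We show that
$\Phi_{i+1}\le\Phi_i+O(\Delta_i)$.

Let $U'$ be the total number of corners of all kept parts. Since
$t^5U_i\beta^2=U_ib_i^2/t^3\le\Phi_i$, summing Lemma~\ref{lem:cut}(b) over $\cC_i$ gives
\[
U'\beta^2=O(\lambda^3M_i+\lambda^2Y_i+\lambda t^5U_i\beta^2)=O(\lambda^3\Phi_i).
\]
We will use the following two estimates.
\begin{enumerate}
\item[(E1)] The cores of all cells of $\cC_{i+1}$ consist of
$O(U'/\sqrt{t_{i+1}})=O(U't^{-1/4})$ simplices, each of width at most $\beta$. A charge
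of $O(\beta^2)$ to each of them totals $O(\lambda^3t^{-1/4}\Phi_i)=O(\Delta_i)$.
\item[(E2)] Summed over $\cC_i$, the number of vertices counted in Lemma~\ref{lem:cut}(c)
is $O(p\gamma M_i+U_i\beta^2)$. This is $O(\Delta_i)$, because $p\gamma\le\lambda/t^2$.
\end{enumerate}

{\em Corners.} Theorem~\ref{thm:split} gives $U_{i+1}=O(U')$. Hence
$U_{i+1}b_{i+1}^2/t_{i+1}=O(\lambda^3t^{-1/2}\Phi_i)=O(\Delta_i)$.

{\em Vertices.} Fix a level $l$. Consider a vertex of level $l$ in the interior of a child
$P_a$, obtained from a part $P$ of $Q$. By Lemma~\ref{lem:simplex} and (E1), the cases in
which the vertex lies in the core $K_a$ number $O(\Delta_i)$ in total. In any other case,
the vertex lies in $\inter Q$. Given $Q$, it determines $P$, because the parts have
disjoint interiors. It then determines $a$, because the sets $P_a\setminus K_a$ are
disjoint. Hence $M_{i+1}\le M_i+O(\Delta_i)$.

{\em Exits.} First consider an exit of a part $P$ of $Q$, at a point $q\in B(3\gamma)$.
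Its line meets $\inter P$, so the line is not contained in a plane of $R$.
\begin{itemize}
\item If $q\in\partial Q$, then this is also an exit of $Q$, and it is counted in
$Y_Q(3\beta)$. It is an exit of only one part, since the points of the line in $\inter Q$
that are close to $q$ lie in $\inter P$.
\item If $q\in\inter Q$, then a plane of $R$ crosses the line at $q$. So $q$ is a vertex
counted in Lemma~\ref{lem:cut}(c). Each such vertex yields at most six exits, two on each
of its lines.
\end{itemize}
By (E2), all the parts together have at most $Y_i+O(\Delta_i)$ exits in $B(3\gamma)$.

Now consider an exit of a child $P_a$ of $Q$, obtained from $P$, at a point
$q\in B(3\gamma)$. If $q\in K_a$, then its line meets a simplex of $K_a$. By
Lemma~\ref{lem:simplex} and (E1), there are $O(\Delta_i)$ such exits in total. Otherwise
$P_a$ and $P$ coincide near $q$, so this is an exit of $P$, and $q$ determines $a$. Hence
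$Y_{i+1}\le Y_i+O(\Delta_i)$.

Adding the three bounds gives $\Phi_{i+1}\le(1+O(t_i^{-1/5}))\Phi_i$.
By~\eqref{eq:schedule}, $\sum_{i<f}t_i^{-1/5}=O(1)$, so the product of these factors is
bounded by a constant.
\end{proof}

\begin{lemma}\label{lem:time}
The hierarchy, and the set of vertices of $G_k$, can be computed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Fix $D\ge\max\{45,c_1+2\}$. By Lemma~\ref{lem:potential}, processing $\cC_i$ takes time
\[
O(U_ib_it_i^{c_1})=O(n^2t_i^{c_1+1}/b_i)=O(n^2/t_i).
\]
By~\eqref{eq:schedule}, these bounds sum to $O(n^2)$. The last stage $\cC_f$ has $O(n^2)$
cells, and their conflict lists have size at most $t_fb_f=O(1)$. In each of them we find
the vertices of level $k-1$ or $k$ by trying all triples of planes. By (I2), no vertex of
$G_k$ is missed. We remove duplicates by radix sorting the triples of indices.
\end{proof}

\subsection{5th piece: Linking the vertices}
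It remains to find the edges. Sorting all the vertices along their lines could cost a
logarithmic factor, so we use the hierarchy once more.

A {\em dart} is a pair $(v,e)$, where $e$ is an edge of $G_k$ and $v$ is an endpoint of
$e$. From the three planes and the level of $v$, we obtain in constant time the lines and
directions of its three darts. We must pair up the two darts of every bounded edge. A dart
$(v,e)$ is {\em exposed} in a polytope $Q$ if $v\in Q$ and $e$ meets $\partial Q$. Let
$L_i$ be the number of exposed darts, summed over all cells of $\cC_i$.

\begin{lemma}\label{lem:exposed}
For $i<f$, we have $L_{i+1}=O(n^2t_i^{-1/5}+n^{4/3}\log^{O(1)}n)$.
\end{lemma}
\begin{proof}
We use (E1) and (E2), where now $\Delta_i=O(n^2t_i^{-1/5})$.

Let $(v,e)$ be exposed in a part of $Q\in\cC_i$, and recall that $v$ lies in at most eight
parts. If the dart is not exposed in $Q$, then $e\subset\inter Q$ and $e$ meets a plane of
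$R$. A plane of $H$ that meets an edge contains one of its endpoints. So an endpoint of $e$
is counted in Lemma~\ref{lem:cut}(c), and each such vertex accounts for at most six darts.
By (E2), the parts have at most $8L_i+O(\Delta_i)$ exposed darts in total.

Next let $(v,e)$ be exposed in a child $P_a$ obtained from a part $P$. By
Lemma~\ref{lem:simplex} and (E1), the cases in which $e$ meets $K_a$ number $O(\Delta_i)$.
In any other case, $v$ determines $a$, and $e$ meets $\partial P_a$ at a point near which
$P_a$ and $P$ coincide. The dart is then exposed in $P$.

Thus $L_{i+1}\le8L_i+O(n^2t_i^{-1/5})$. Only unbounded edges meet the boundary of the root,
so $L_0=O(n^{4/3})$. For $j\le i$, \eqref{eq:schedule} gives
$t_j^{-1/5}\le16^{-(i-j)}t_i^{-1/5}$, and we have $8^f=\log^{O(1)}n$. Unrolling the
recurrence proves the lemma.
\end{proof}

\begin{lemma}\label{lem:link}
The graph $G_k$ can be constructed in $O(n^2)$ time.
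\end{lemma}
\begin{proof}
Keep a single record for each dart, with a flag showing whether it has been paired. The
radix sort in Lemma~\ref{lem:time} gives each leaf cell pointers to the darts whose
vertices it contains. These form the list of the leaf. The list of any other cell is the
concatenation of the lists returned by its children.

We process the cells bottom-up. At a cell $Q$, delete the paired darts from the list, sort
the rest by line and by position on the line, and remove duplicates. Whenever a dart points
towards a neighbor in this order that is on the same line, pair the two. Return the darts
that remain.

We show by induction that all pairs are correct, and that $Q$ returns every dart with vertex
in $Q$ that is still unpaired. By (I2) and induction, the sorted list consists of exactly
the unpaired darts with vertex in $Q$. Let $(v,e)$ be one of them. If $e\subseteq Q$, then
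the other dart of $e$ is also unpaired, so it is in the list. It is the neighbor towards
which $(v,e)$ points, since $e$ has no vertex in its relative interior. If
$e\not\subseteq Q$, then by convexity no vertex of the line lies in $Q$ ahead of $v$, and
the dart points towards no neighbor. This proves the claim. It also shows that the returned
darts are exposed in $Q$, and that those returned by the root are exactly the rays.

The leaves take $O(n^2)$ time. For $i<f$, a list at depth $i$ has length $b_i^{O(1)}$, so
sorting costs $O(\log b_i)=O(\log t_i)$ per entry. These lists have total length at most
$L_{i+1}$. By Lemmas~\ref{lem:potential} and~\ref{lem:exposed}, the remaining time is
\[
\sum_{i<f}O(U_{i+1}+L_{i+1}\log t_i)
=O(n^2)+O\Bigl(n^2\sum_{i<f}t_i^{-1/5}\log t_i\Bigr)=O(n^2).\qedhere
\]
\end{proof}

\subsection{Final piece: Handling all values of $k$}
Apply Lemma~\ref{lem:link} to $G_{k-1}$ and to $G_k$, and identify their common vertices by
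radix sorting. Each vertex has degree at most six, so its edges can be ordered around it in
constant time. The $O(n^{4/3})$ rays are ordered at infinity by sorting. This gives the
$k$-level, as a planar subdivision, in $O(n^2)$ time. By Lemma~\ref{lem:reduce}, it can
therefore be constructed in $O(n\log n+nk)$ time.

The edges of $G_{k-1}$ are those along which the $k$-level is locally the maximum of its two
planes, so they can be extracted in linear time. This proves Theorem~\ref{thm:main} for
$k\le n/2$. For $k>n/2$, reflect the planes in the $xy$-plane. This preserves convex
position and turns $G_{k-1}$ into $G_{n-k-1}$, which we construct in $O(n\log n+n(n-k))$
time. Theorem~\ref{thm:main} follows.

\section{Application-1: Smallest $k$-enclosing disk}\label{sec:disk}
We prove Theorem~\ref{thm:disk} by the standard reduction. Let $2\le k\le n$, and construct
the order-$(k-1)$ Voronoi diagram. Each closed edge lies on the bisector of two sites. A disk
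that is centered on the edge and passes through these two sites contains at least $k$ sites.
We find the smallest such disk for each edge in constant time, and return the best one.

To see that this is correct, let an optimal disk have $j$ sites in its interior. If
$j\ge k-1$, then $k-1$ interior sites and one further site of the disk fit in a smaller disk.
So $j\le k-2$. Hence either $j=k-2$ and two or three sites are on the boundary, or $j=k-3$ and
three sites are on the boundary. In each case the center lies on a closed edge of the
order-$(k-1)$ diagram that is defined by two of the boundary sites.

\section{Application-2: Minimum-variance $k$-subset}\label{sec:var}
We prove Theorem~\ref{thm:var} by the reduction of Aggarwal, Imai, Katoh, and
Suri~\cite{aiks91}. Let $k<n$, and let $S^*$ be an optimal subset with centroid $g$. Suppose
that a site outside $S^*$ is at least as close to $g$ as some site of $S^*$. Exchanging the two
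does not increase the sum of squared distances to $g$. It also moves the centroid away from $g$,
so the objective strictly decreases, which is impossible. Thus $S^*$ consists of the $k$ sites
nearest to $g$, and it has a region in the order-$k$ diagram.

The objective of a $k$-subset equals $\sum\|s\|^2-\|\sum s\|^2/k$, where both sums range over
its sites. The subsets of adjacent regions differ by one exchange. We compute the two sums for
one region in $O(n)$ time, and then traverse all regions, updating the sums in constant time per
step.

\section{The supporting procedures}\label{sec:support}

\subsection{Proof of Theorem~\ref{thm:split}}
If $v\le t$, return $P$ with an empty core. Otherwise, apply Lemma~\ref{lem:division} to the
graph formed by the corners and the one-dimensional faces of $P$. Let $V_a$ be the set of
corners of region $a$, and let $W_a\subseteq V_a$ be those shared with other regions. Then
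$\sum_a|V_a|=O(v)$ and $\sum_a|W_a|=O(v/\sqrt t)$. Define
\[
P_a=\conv V_a,\qquad K_a=\conv W_a,\qquad K=\conv\bigcup_aW_a .
\]
The convex hull of $w$ points in 3-D can be triangulated with $O(w)$ simplices, by coning from
one corner. We output the sets $P_a$, with cores $K_a$. We also output the simplices of a
triangulation of $K$, each being its own core. The bounds on the numbers of corners and
simplices follow.

The remaining claims rest on one observation. Let $\Pi$ be a closed halfspace with no corner of
$P$ on its boundary. Suppose that $\Pi$ contains a corner in $V_a$ but none in $W_a$. The corners
of $P$ in $\Pi$ induce a connected subgraph, because each has a monotone path to the face of $P$
that is deepest in $\Pi$. A path cannot leave $V_a\setminus W_a$ without visiting $W_a$. So all
corners in $\Pi$ belong to $V_a\setminus W_a$, and all their neighbors belong to $V_a$. Now
$P\cap\Pi$ is the convex hull of these corners and of points on the segments joining them to
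their neighbors. Therefore
\begin{equation}\label{eq:cap}
P\cap\Pi=P_a\cap\Pi,\qquad\text{and}\qquad P_{a'}\cap\Pi=\emptyset\ \text{ for every region }a'\ne a .
\end{equation}

Let $x\in P_a\setminus K_a$. Choose $\Pi$ so that it has $x$ in its interior and misses $K_a$. It
contains a corner in $V_a$, since $x\in P_a$. By~\eqref{eq:cap}, $P_a$ coincides with $P$ near
$x$, and $x$ lies in the hull of no other region.

Next let $x\in P\setminus K$. Choose $\Pi$ so that it contains $x$ and misses $K$. It contains a
corner of some region $a$, and~\eqref{eq:cap} gives $x\in P_a$. So the output covers $P$.

Finally, discard the output sets that have empty interior. The union of the others is closed and
dense in $P$, so it still equals $P$. \qed

\subsection{Proof of Lemma~\ref{lem:cut}}
Let $m=|H_Q|$. If $m\le\beta/2$, then $R=\emptyset$ works. So assume that $m>\beta/2\ge t^{40}$.
We first replace the bands by simpler sets, then replace $H_Q$ by a small approximation, and
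finally choose $R$ from that approximation.

\head{Simplifying the bands.}
Compute a $t^{-9}$-approximation $A_0$ of $H_Q$. It has $O(t^{19})$ planes. For $q\in Q$, let
$\tilde\ell(q)$ be the number of planes strictly below all of $Q$, plus $m/|A_0|$ times the number
of planes of $A_0$ strictly below $q$. Then $|\tilde\ell(q)-\ell(q)|\le t^{-9}m\le\gamma$. Define
\[
Z=\{q\in Q:|\tilde\ell(q)-k|\le2\beta\},\qquad Z'=\{q\in Q:|\tilde\ell(q)-k|\le4\gamma\}.
\]
These sets satisfy
\[
Q\cap B(\beta)\subseteq Z\subseteq B(3\beta),\qquad Q\cap B(3\gamma)\subseteq Z'\subseteq B(5\gamma).
\]
Whether a point of $Q$ lies in $Z$, or in $Z'$, depends only on its face in the arrangement of $A_0$.

\head{Estimating vertices and exits.}
Let $x(h_1,h_2,h_3)$ be $1$ if the three planes are distinct and their vertex lies in
$Z\cap\inter Q$, and $0$ otherwise. Define $x'$ in the same way from $Z'$. Let $y(h_1,h_2)$ be the
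number of exits of $Q$ with line $h_1\cap h_2$ and with point in $Z$, and let $y(h,h)=0$. All three
functions are symmetric.

Put $\vare=t^{-40}$ and $\eta=t^{-20}$, and compute an $\vare$-approximation $A$ of $H_Q$. Let $\mu$
and $\nu$ be the uniform distributions on $H_Q$ and on $A$. Single planes are ranges, so
$1/|A|\le1/m+\vare\le2\vare$. Hence the planes through any one point have measure at most $6\vare$
under both distributions.

\begin{lemma}\label{lem:transfer}
Let $g$ be obtained from $x$, $x'$ or $y$ by fixing all arguments but one to planes of $H_Q$. Then
$|\E_\mu g-\E_\nu g|\le\eta$.
\end{lemma}
\begin{proof}
For $x$ and $x'$, we may assume that the two fixed planes are distinct and that their line meets
$\inter Q$, since otherwise $g=0$. Let $C$ be the segment in which this line meets $Q$. For $y$, we
may assume that the fixed plane meets $\inter Q$. Let $C$ be the boundary of the convex polygon in
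which it meets $Q$. This polygon has at most $2t$ sides.

Subdivide each segment of $C$ wherever a plane of $A_0$ meets it in a single point. This gives
$O(t^{19})$ open segments, each within one face of the arrangement of $A_0$. Mark those that lie in
$Z$ (in $Z'$, in the case of $x'$). Let $g^*(h)$ be the number of marked segments whose endpoints
are separated by $h$.

The function $g^*$ is a sum of $O(t^{19})$ indicators of ranges, so
$|\E_\mu g^*-\E_\nu g^*|=O(t^{19}\vare)$. Both $g$ and $g^*$ take values in $\{0,1,2\}$, and they
agree on every plane that avoids all $O(t^{19})$ endpoints of the open segments. The other planes
have measure $O(t^{19}\vare)$ under both distributions. The total error is $O(t^{-21})$, which is at
most $\eta$ for large $t$.
\end{proof}

Replacing $\nu$ by $\mu$ in one argument at a time, we obtain
\begin{equation}\label{eq:means}
\E_{\nu^3}x\le\frac{6X_Q(3\beta)}{m^3}+3\eta,\qquad
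\E_{\nu^2}y\le\frac{2Y_Q(3\beta)}{m^2}+2\eta,\qquad
\E_{\nu^3}x'\le\frac{6X_Q(5\gamma)}{m^3}+3\eta .
\end{equation}

\head{Choosing the planes.}
Let $r=pm$. Then $r\le\lambda t^5\le t^6\le|A|$, and so $\eta r^3\le1$ and $\eta rm^2\le\beta^2$.
Consider a random set $R$ that contains each plane of $A$ independently with probability $r/|A|$.

Call a range of $A$ {\em heavy} if its $\nu$-measure is at least $\beta/(4m)$. Let $F_0$ be the
number of heavy ranges that are disjoint from $R$. Each heavy range is missed with probability at
most $e^{-r\beta/(4m)}=e^{-\lambda/4}$. A range of $A$ is determined by two faces of the arrangement
of $A$, so there are $O(|A|^6)=t^{O(1)}$ ranges, and they can be listed in $t^{O(1)}$ time. For a
sufficiently large constant $c$, we thus have $\E F_0\le1/8$.

We define four more non-negative variables, and bound their expectations by~\eqref{eq:means}:
\begin{align*}
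F_1&=|R|, & \E F_1&=r,\\
F_2&=\sum_{h_1,h_2,h_3\in R}x(h_1,h_2,h_3), & \E F_2&=r^3\,\E_{\nu^3}x\le6p^3X_Q(3\beta)+3,\\
F_3&=\sum_{h_1,h_2\in R}y(h_1,h_2), & \E F_3&=r^2\,\E_{\nu^2}y\le2p^2Y_Q(3\beta)+2,\\
F_4&=\sum_{h\in R}m^2\,\E_{\nu^2}x'(h,\cdot,\cdot), & \E F_4&=rm^2\,\E_{\nu^3}x'\le6pX_Q(5\gamma)+3\beta^2 .
\end{align*}
Let $F=F_0+\sum_{j=1}^4F_j/(8\,\E F_j)$, omitting any $F_j$ that is identically zero. Then
$\E F\le5/8$.

The variable $F$ is a weighted sum of $t^{O(1)}$ indicators, and the weights can be computed from
$Q$, $A_0$ and $A$. Each indicator says that certain planes are all in $R$, or all outside $R$. Hence
conditional expectations of $F$ can be evaluated exactly in $t^{O(1)}$ time. We decide the planes of
$A$ one by one, never letting the conditional expectation increase. This yields a set $R$ with $F<1$.
For this set, $F_0=0$, and $F_j\le8\,\E F_j$ for $1\le j\le4$. In particular,
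$|R|\le8r=O(\lambda t^5)$. Including the two uses of Lemma~\ref{lem:approx}, the running time is
$m\,t^{O(1)}=\beta\,t^{O(1)}$.

\head{Checking the three properties.}
For (a), take two points of one part. No plane of $R$ separates them. Since $F_0=0$, their range in
$A$ is not heavy. So at most $m(\beta/(4m)+\vare)\le\beta/2$ planes separate them. At most six more
planes pass through one of the two points. The width is therefore at most $\beta/2+6\le\beta-1$.

For (b), consider a corner of a part that lies in $B(\beta)$, and hence in $Z$. There are three cases.
\begin{itemize}
\item The corner lies in $\inter Q$. Then it is the vertex of three planes of $R$. There are at most
$F_2$ such points.
\item The corner lies in the relative interior of a facet of $Q$. Then two planes of $R$ meet the plane
of that facet in exactly this point. Their line enters $\inter Q$, so the corner is the point of an exit
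of $Q$. There are at most $F_3$ such points.
\item The corner is a corner of $Q$, or a point where a plane of $R$ crosses a one-dimensional face of
$Q$. There are at most $|Q|+3|Q|\,|R|=O(\lambda t^5|Q|)$ such points.
\end{itemize}
Each point lies in at most eight parts, so (b) follows.

For (c), the number of vertices in $Z'\cap\inter Q$ on a plane $h$ is at most
$m^2\,\E_{\mu^2}x'(h,\cdot,\cdot)$. By Lemma~\ref{lem:transfer}, applied twice, the sum of these numbers
over $h\in R$ is at most $F_4+2\eta m^2|R|=O(pX_Q(5\gamma)+\beta^2)$. Since $Z'$ contains
$Q\cap B(3\gamma)$, this proves (c). \qed

\section{Conclusion and future work}\label{sec:future}
Order-$k$ Voronoi diagrams of points in the plane can be constructed in optimal time without
randomization or decision trees. Several questions remain.
\begin{itemize}
\item Our constants are very large, and the corners of the cells have an algebraic degree that grows
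with their depth. Is there a simple optimal algorithm that uses only predicates of constant degree?
Symbolic perturbation would then also handle degenerate inputs at no extra cost.
\item For line segments and other abstract Voronoi diagrams, the known bound is
$O(k(n-k)\log^2n+n\log^3n)$ expected time~\cite{bkl16}. The gap is larger for color Voronoi
diagrams~\cite{bop26}. Our cells are convex, and extending the method would require a substitute for
Theorem~\ref{thm:split}.
\item For planes that are not in convex position, Lemma~\ref{lem:simplex} fails. Can a level of size $s$
be constructed in $O(n^2+s)$ time in that case?
\end{itemize}

\end{document}
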